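\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}

\title{Optimal Rates for Mean Field Optimization in Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the accuracy of mean field approximations for Markov decision processes made of $N$ independent particles in a common environment.

Over a finite horizon and for Lipschitz data, the mean field limit corrected by a Gaussian term gives the optimal reward, and a policy, with error $O(1/N)$. No uniqueness or non-degeneracy is assumed. For semi-algebraic data this policy can be computed in time $O(N^\kappa)$ for every $\kappa>0$. An error $O(N^{-1-\alpha})$ at the same cost would give subexponential algorithms for nondeterministic linear time.

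For the uncorrected limit, we prove that $\sqrt N$ times the gap converges when the data are smooth, polyhedral or semi-algebraic, and we give the limit in the first two cases. For smooth data the gap is generically $O(1/N)$. For discounted rewards we obtain the sharp rates for every discount factor.

The results are applied to grid brokering and to restless bandits.
\end{abstract}

\section{Introduction}

The subject of this paper is the error made when a large controlled Markovian system is replaced by its mean field limit.

The system has $N$ particles with $S$ possible states. They move independently, with a kernel that depends on a common environment and on the action of a central controller. For large $N$, the optimal reward is close to that of a deterministic system. We ask for the exact size of the gap. We also ask which accuracy can be reached without solving the original problem, which has at least of the order of $N^{S-1}$ states.

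Gast and Gaujal \cite{GG09} proved that, over a finite horizon, both the gap and the loss of the optimal limit actions are $O(N^{-1/2})$. Their central limit theorem for costs bounds the rescaled gap but does not identify a limit, and they leave the discounted case open. The journal version \cite{GG11} adds a Gaussian term to the limit system and reaches the accuracy $\sqrt{\log N}/N$. For discounted rewards, the order $N^{-1/2}$ holds when the discount factor is small \cite{GG11}. Motte and Pham \cite{MP} obtain a power of it for all discount factors, in a more general setting.

Faster rates are known under structural assumptions. The gap is $O(1/N)$ for smooth systems without control \cite{GLM}, and for controlled diffusions in a region of strong regularity \cite{CJMS}. For restless bandits, a loss $O(1/N)$ or smaller is obtained under non-degeneracy conditions \cite{ZF21,GGY,HZ}. Yan, Wang and Ying \cite{YWY} treat degenerate bandits over a finite horizon by a Gaussian approximation. Their loss is $1/N$ up to logarithmic factors, provided that the limit problem has a unique solution.

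Here we show that $1/N$ is the right order in general. The Gaussian system has this accuracy for all Lipschitz data, with no logarithm and no uniqueness assumption (Theorem~\ref{th:gauss}). For semi-algebraic data it can be solved to this accuracy in time $O(N^\kappa)$, for every $\kappa>0$ (Theorem~\ref{th:algo}). Under a complexity assumption, no method reaches a better exponent at that cost (Theorem~\ref{th:hard}).

We also replace the bounds of \cite{GG09} by a limit theorem (Theorem~\ref{th:clt}), and we show that for generic smooth problems they hold with $N$ in place of $\sqrt N$ (Theorem~\ref{th:generic}). Theorem~\ref{th:disc} gives the sharp rates for all discount factors. Section~\ref{sec:appli} applies these results to the brokering problem of \cite{GG09} and to arbitrary restless bandits.

\section{Notations and definitions}

The particles take values in $\{1,\dots,S\}$. Let $\PP$ be the simplex of probability vectors on this set, and $\PP_N$ the subset of those whose coordinates are multiples of $1/N$. The environment belongs to a closed box $\B\subset\R^d$; boxes have nonempty interior. A state is a pair $x=(m,c)\in\X=\PP\times\B$. The state $X_t=(M_t,c_t)$ of the system of size $N$ lies in $\X_N=\PP_N\times\B$.

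The Euclidean norm is written $|\cdot|$. The letter $C$ and the symbols $\gtrsim$, $\asymp$ stand for constants that do not depend on $N$. Whenever $N$ and $\eps$ appear together, $\eps=N^{-1/2}$.

\subsection{Actions and policies}

In state $x$, the actions form a nonempty compact subset $\A(x)$ of a compact box $\A$. An action $a$ splits the particles into $I$ groups with proportions $y_i(x,a)$. Each particle of group $i$ then jumps to state $j$ with probability $K_{ij}(x,a)$, independently of the others, and
\[
c_{t+1}=g(c_t,M_{t+1},a_t)\in\B .
\]
With $N$ particles, the admissible actions are $\A_N(x)=\{a\in\A(x): Ny(x,a)\in\mathbb N^I\}$. A policy $\Pi$ chooses $a_t\in\A_N(X_t)$ as a function of $t$ and $X_t$.

We call the model \emph{unconstrained} if $y(x,a)=m$ and $\A(x)$ does not depend on $x$. This is the setting of \cite{GG09}, and then $\A_N(x)=\A(x)$. Groups are only needed for budget constraints.

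Let $\mu=yK$ and let $\pi$ be the Euclidean projection on $\PP$. For $\xi\in\R^S$ with zero sum, put
\[
F(x,a,\xi)=\big(m',g(c,m',a)\big),\quad m'=\pi(\mu(x,a)+\xi),\qquad \Phi(x,a)=F(x,a,0).
\]
Then $X_{t+1}=F(X_t,a_t,\xi_{t+1})$ with $\xi_{t+1}=M_{t+1}-\mu(X_t,a_t)$, and the projection is inactive. Given the past, $\xi_{t+1}$ is centered and $\E|\xi_{t+1}|^2\le 1/N$. Its covariance is that of $\eps\sigma(X_t,a_t)Z$, where $Z=(Z_{ij})$ is a standard Gaussian vector and
\[
\sigma(x,a)Z=\sum_{i,j}\sqrt{y_iK_{ij}}\;Z_{ij}\,(e_j-K_{i\cdot}).
\]
Here $(e_j)$ is the canonical basis and $K_{i\cdot}$ is the $i$th row of $K$.

\subsection{Reward functions}

The reward of a policy and the optimal reward are
\[
V^N_\Pi(x)=\E\sum_{t=0}^T\delta^t r(X_t,a_t),\qquad V^{*N}(x)=\sup_\Pi V_\Pi^N(x).
\]
In the \emph{finite horizon} case, $T<\infty$ and $\delta=1$. All the data, including $\B$, may then depend on $t$, and we omit this index. In the \emph{discounted} case, $T=\infty$ and $0<\delta<1$.

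The \emph{Gaussian system} replaces $\xi_{t+1}$ by $\eps\sigma Z$; this idea comes from \cite{GG11}. Its Bellman equation is
\[
Q^\eps_t(x,a)=r(x,a)+\delta\,\E\, U^\eps_{t+1}\big(F(x,a,\eps\sigma(x,a)Z)\big),\qquad
U^\eps_t(x)=\max_{a\in\A(x)}Q^\eps_t(x,a),
\]
with $U^\eps_{T+1}=0$. In the discounted case we take the bounded solution, which does not depend on $t$. The mean field limit is the case $\eps=0$. We write $v_t=U^0_t$, and $\A^*_t(x)$ for the set of maximizers of $Q^0_t(x,\cdot)$ in $\A(x)$.

\subsection{Summary of the assumptions}

The first two assumptions are in force throughout.
\begin{itemize}
\item[(A1)] \textbf{Lipschitz data} -- The maps $y,K,g,r$ are Lipschitz and $r$ is bounded. The map $x\mapsto\A(x)$ is Lipschitz for the Hausdorff distance. If $T<\infty$, then $\B$ is bounded.
\item[(A2)] \textbf{Rounding} -- For the sizes $N$ considered and all $x\in\X_N$, every $a\in\A(x)$ is within $C/N$ of $\A_N(x)$.
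\end{itemize}
The Lipschitz models of \cite{GG09} satisfy both over a finite horizon, since their environment stays bounded. Some results use one of the following.
\begin{itemize}
\item[(A3)] \textbf{Smooth data} -- The model is unconstrained. The derivatives of $K,g,r$ in the state variables exist and are continuous in the state and the action.
\item[(A3-bis)] \textbf{Polyhedral data} -- The maps $\mu,g,r$ are piecewise affine with finitely many polyhedral pieces, and $\{(x,a):a\in\A(x)\}$ is a finite union of closed polyhedra.
\item[(A3-ter)] \textbf{Semi-algebraic data} -- The graphs of $y,K,g,r$ and $\A(\cdot)$ are Boolean combinations of finitely many polynomial inequalities.
\end{itemize}

Fix a norm $\|\cdot\|$ on $\R^{S+d}$. A number $L>1$ is an \emph{expansion rate} if, for all $x,x'$ and $a\in\A(x)$, there is $a'\in\A(x')$ such that
\begin{equation}\label{eq:L}
|a-a'|\le C|x-x'|,\qquad \|F(x,a,\xi)-F(x',a',\xi)\|\le L\|x-x'\|\quad\text{for all }\xi .
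\end{equation}
In an unconstrained model we require $a'=a$. By (A1) an expansion rate exists. We set
\[
\omega(h)=\sum_{t=0}^T\delta^t\min(1,L^th).
\]
This function is concave and nondecreasing, and $\omega(h)\le Ch$ if $T<\infty$.

Two elementary bounds will be used:
\begin{align}
|\sigma(x,a)-\sigma(x',a')|&\le C(|x-x'|+|a-a'|)^{1/2},\label{eq:sigma}\\
|\pi(\mu+\eps\sigma Z)-(\mu+\eps\sigma Z)|&\le C\eps^2|Z|^2.\label{eq:proj}
\end{align}
The first follows from $|\sqrt s-\sqrt{s'}|\le|s-s'|^{1/2}$. For the second, the $j$th row of $\sigma$ has squared norm $\sum_iy_iK_{ij}(1-K_{ij})\le\mu_j$. Hence $(\mu+\eps\sigma Z)_j\ge\mu_j-\eps\sqrt{\mu_j}|Z|\ge-\eps^2|Z|^2/4$, and these coordinates sum to one.

\section{Convergence results and optimal policy}

\subsection{Finite horizon model}

A \emph{Gaussian policy} picks $a\in\A(X_t)$ with $Q^\eps_t(X_t,a)\ge U^\eps_t(X_t)-C_0/N$, where $C_0$ is fixed, and plays a nearest point of $\A_N(X_t)$.

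\begin{theorem}[Accuracy of the Gaussian system]\label{th:gauss}
Let $T<\infty$. For all $N$, all $x\in\X_N$ and every Gaussian policy $\Pi$,
\[
|V^{*N}(x)-U^\eps_0(x)|\le \frac CN,\qquad V^{*N}(x)-V^N_\Pi(x)\le \frac CN .
\]
The constant depends only on the dimensions, on $T$, on $C_0$ and on the bounds in (A1) and (A2).
\end{theorem}

The covariance may be singular, and the limit problem may have any number of solutions. The proof rests on two lemmas. They are stated so as to cover the discounted case too.

\begin{lem}\label{lem:coupling}
Given $X_t=x\in\X_N$ and $a_t=a\in\A_N(x)$, one can couple $\xi_{t+1}$ and $Z$ so that $\E|\xi_{t+1}-\eps\sigma(x,a)Z|\le 3IS/N$.
\end{lem}

\begin{proof}
We use Goldstein's theorem \cite{Gold}: if $Y_1,\dots,Y_n$ are independent and centered with total variance $s^2>0$, the $L^1$ Wasserstein distance between their sum and $\mathcal N(0,s^2)$ is at most $s^{-2}\sum\E|Y_i|^3$. For a centered binomial variable this bound is at most $1$.

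We claim that a multinomial vector $Y$ with parameters $(n,p)$ on $S$ states can be coupled with a centered Gaussian vector $G$ of the same covariance, with $\E|Y-np-G|\le3(S-1)$. The lemma follows by adding the $I$ groups and dividing by $N$.

We argue by induction on $S$, with the classical splitting into binomials (see e.g.\ \cite{Carter}). The claim is trivial if $n=0$ or $p_1=1$. Otherwise let $p'=(0,p_2,\dots,p_S)/(1-p_1)$ and $n'=n-Y_1$. Then
\[
Y-np=(Y_1-np_1)(e_1-p')+(Y'-n'p'),
\]
where, given $Y_1$, the vector $Y'$ is multinomial with parameters $(n',p')$. Couple $Y_1-np_1$ with a Gaussian variable $G_1$ at cost at most $1$. Given $(Y_1,G_1)$, couple $Y'-n'p'$ with $\sqrt{n'}\,G'$ at cost at most $3(S-2)$, where $G'$ has the covariance of one draw from $p'$. The conditional law of $G'$ is fixed, so $G'$ is independent of $(Y_1,G_1)$. Therefore $G=G_1(e_1-p')+\sqrt{\E n'}\,G'$ is Gaussian, and it has the covariance of $Y$. Finally $\E|G'|\le1$ and
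\[
\E\big|\sqrt{n'}-\sqrt{\E n'}\big|\le(\operatorname{Var}n'/\E n')^{1/2}\le1 .
\]
The total cost is at most $\sqrt2+3(S-2)+1\le3(S-1)$.
\end{proof}

\begin{lem}\label{lem:modulus}
For $0\le\eps\le1$, all $x,x'\in\X$ and all $a,a'\in\A$,
\begin{align*}
|U^\eps_t(x)-U^\eps_t(x')|&\le C\omega(|x-x'|+\eps^2),\\
|Q^\eps_t(x,a)-Q^\eps_t(x',a')|&\le C\omega(|x-x'|+|a-a'|+\eps^2),\\
|U^\eps_t(x)-v_t(x)|+|Q^\eps_t(x,a)-Q^0_t(x,a)|&\le C\omega(\eps).
\end{align*}
\end{lem}

\begin{proof}
Let $h=\|x-x'\|$ and $a\in\A(x)$. Take $a'$ as in \eqref{eq:L}, and drive both systems with the same $Z$. The rewards differ by at most $C\min(1,h)$. By \eqref{eq:sigma}, the expected distance between the next states is at most $\psi(h)=Lh+C\eps\sqrt h$.

The function $\psi$ is concave and increasing. By induction and Jensen's inequality, the optimal reward with $k$ steps to go has the concave modulus of continuity $C\sum_{s<k}\delta^s\min(1,\psi^{\circ s}(h))$. Since $\sqrt{\psi(h)}\le\sqrt{Lh}+C\eps$ and $L>1$, we have $\psi^{\circ s}(h)\le CL^s(h+\eps^2)$. This gives the first bound; in the discounted case let $k\to\infty$.

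The second bound follows from the first, from \eqref{eq:sigma}, from $\eps\sqrt h\le h+\eps^2$ and from Jensen's inequality. For the third, the first bound with $\eps=0$ gives
\[
\sup|U^\eps_t-v_t|\le\sup|Q^\eps_t-Q^0_t|\le\delta\sup|U^\eps_{t+1}-v_{t+1}|+C\omega(\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
By the two lemmas and Jensen's inequality, under any policy,
\[
\big|r(X_t,a_t)+\delta\,\E[U^\eps_{t+1}(X_{t+1})\mid X_t,a_t]-Q^\eps_t(X_t,a_t)\big|\le C\omega(1/N).
\]
Multiply by $\delta^t$, take expectations and sum over $t$. This yields
\begin{equation}\label{eq:telescope}
V^N_\Pi(x)=U^\eps_0(x)-\E\sum_{t=0}^T\delta^t\big(U^\eps_t(X_t)-Q^\eps_t(X_t,a_t)\big)+O(\omega(1/N)).
\end{equation}
The terms of the sum are nonnegative for every policy. For a Gaussian policy, $U^\eps_t(X_t)-Q^\eps_t(X_t,a_t)\le C\omega(1/N)$ by (A2) and Lemma~\ref{lem:modulus}. Both claims follow.
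\end{proof}

No rule that compares actions through their means and covariances has a better uniform bound, as the next example shows.

\begin{example}\label{ex:skew}
Let $S=2$, $T=1$, $M_0=(\frac13,\frac23)$ and $a=\pm1$, with $K_{11}=\frac12+\frac a4$ and $K_{21}=\frac12-\frac a8$. Under both actions, $\sqrt N(M_{1,1}-\frac12)$ is centered with variance $\frac7{32}$. Its third cumulant is $a/(128\sqrt N)$. Take the final reward $N^{-1/2}\sin(\sqrt N(m_1-\frac12))$, which is $1$-Lipschitz for all $N$. Expanding the characteristic function shows that action $a$ earns $-a\,e^{-7/64}/(768N)+O(N^{-3/2})$.
\end{example}

\subsection{Central limit theorems}

We now return to the uncorrected limit. Its first order error is the value of a Gaussian control problem that does not depend on $N$. Set $W_{T+1}=0$ and $W_t=\LL_tW_{t+1}$, where
\begin{equation}\label{eq:W}
(\LL_tw)(x,z)=\sup_{a\in\A^*_t(x)}\ \sup_b\Big\{r'(z,b)+\delta\,\E\, w\big(\Phi(x,a),F'(z,b,\sigma(x,a)Z)\big)\Big\}.
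\end{equation}
The derivatives $r'$ and $F'$ are taken at $(x,a)$ and at $(x,a,0)$. Under (A3), we take $b=0$, and they are the differentials, computed with $\pi$ omitted. Under (A3-bis), they are one-sided directional derivatives, and $b$ ranges over the vectors such that $a+sb\in\A(x+sz)$ for all small $s>0$.

\begin{theorem}[Central limit theorem for the optimal reward]\label{th:clt}
Let $T<\infty$ and $x\in\X$, and assume (A3), (A3-bis) or (A3-ter). There is a Lipschitz function $W_0(x,\cdot)$ on the tangent cone of $\X$ at $x$ with the following property. If $X^N_0\in\X_N$ and $\sqrt N(X^N_0-x)$ converges in law to $G$, then
\[
\sqrt N\big(V^{*N}(X_0^N)-v_0(x)\big)\longrightarrow W_0(x,G)\quad\text{in law.}
\]
Under (A3) or (A3-bis), $W_0$ is given by \eqref{eq:W}.
\end{theorem}

In words, the controller keeps to the optimal trajectories of the limit, and uses the observed fluctuations to choose among them. The smooth case is a stochastic version of Danskin's theorem \cite{Danskin}. The polyhedral case extends the stochastic program of \cite{YWY} to problems with many optimal solutions.

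The theorem also gives the loss of the optimal limit actions. In an unconstrained model, let $v_\ba(x)$ be the limit reward of an action sequence $\ba$, and let $\ba^*$ be optimal at $x$. Under (A3), apply the same argument to the model whose only action at time $t$ is $a_t^*$, and subtract:
\[
\sqrt N\big(V^{*N}-V^N_{\ba^*}\big)(X_0^N)\longrightarrow W_0(x,G)-\nabla v_{\ba^*}(x)\,G\quad\text{in law.}
\]
This limit is zero when $\ba^*$ is unique.

\begin{proof}
Put $D^\eps_t(x,z)=(U^\eps_t(x+\eps z)-v_t(x))/\eps$. By Lemma~\ref{lem:modulus},
\begin{equation}\label{eq:D}
|D_t^\eps(x,z)|\le C(1+|z|),\qquad |D_t^\eps(x,z)-D_t^\eps(x,z')|\le C(|z-z'|+\eps).
\end{equation}
By Theorem~\ref{th:gauss} and Skorokhod's representation, it suffices to prove that $D^\eps_0(x,z)$ converges for each tangent vector $z$. Lemma~\ref{lem:modulus} also shows the following: if $\eps_n\to0$, $x_n\to x$ and $a_n$ maximizes $Q^{\eps_n}_t(x_n,\cdot)$ over $\A(x_n)$, then every limit point of $(a_n)$ lies in $\A^*_t(x)$.

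\emph{Smooth data.} Consider sequences with $\eps_n\to0$, $x_n\to x$ and $(x_n'-x_n)/\eps_n\to z$, and the quotients
\[
\Delta_n=\big(U_t^{\eps_n}(x'_n)-v_t(x_n)\big)/\eps_n .
\]
Let $w$ be Lipschitz in $z$. Call $w$ an \emph{upper bound at time $t$} if $\limsup\Delta_n\le w(x,z)$ for all such sequences. Call it a \emph{lower bound} if $\liminf\Delta_n\ge w(x,z)$ whenever, in addition, $x_n=x$. We show that $\LL_t$ maps upper and lower bounds at time $t+1$ to upper and lower bounds at time $t$. Since $0$ is both at time $T+1$, this will conclude.

For the upper bound, let $a_n$ maximize $Q_t^{\eps_n}(x_n',\cdot)$. Along a subsequence that attains the upper limit, we may assume that $a_n\to a\in\A^*_t(x)$. Put $Y_n=F(x'_n,a_n,\eps_n\sigma(x_n',a_n)Z)$. Since $v_t(x_n)\ge Q^0_t(x_n,a_n)$,
\begin{equation}\label{eq:step}
\Delta_n\le\frac{r(x_n',a_n)-r(x_n,a_n)}{\eps_n}+\delta\,\E\,\frac{U^{\eps_n}_{t+1}(Y_n)-v_{t+1}(\Phi(x_n,a_n))}{\eps_n}.
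\end{equation}
By (A3) and \eqref{eq:proj}, the first term tends to $r'(z,0)$, and $(Y_n-\Phi(x_n,a_n))/\eps_n\to F'(z,0,\sigma(x,a)Z)$ for every $Z$. The last quotient in \eqref{eq:step} is bounded by $C(1+|Z|)$. Fatou's lemma gives $\limsup\Delta_n\le(\LL_tw)(x,z)$.

For the lower bound, take $x_n=x$ and $a_n=a$ for any fixed $a\in\A_t^*(x)$. Then \eqref{eq:step} holds with the opposite inequality, and Fatou's lemma applies again.

\emph{Polyhedral data.} We prove by backward induction that $D^\eps_t(x,z)\to W_t(x,z)$, and that
\begin{equation}\label{eq:poly}
\limsup\big(D_t^{\eps_n}(x,z_n)-W_t(x,z_n)\big)\le0\quad\text{whenever }\eps_n\to0\text{ and }\eps_nz_n\to0 .
\end{equation}
Assume both at time $t+1$. Then $W_{t+1}$ is Lipschitz in $z$ by \eqref{eq:D}. Since $\pi$ is piecewise affine, so is $F$. Hence $r$ and $F$ coincide near $(x,a)$ and $(x,a,0)$ with their first order expansions, and the graph of $\A(\cdot)$ coincides near $(x,a)$ with a cone.

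Playing $a+\eps b$, with $a$ and $b$ as in \eqref{eq:W}, gives $\liminf D^\eps_t(x,z)\ge W_t(x,z)$ by dominated convergence. It remains to prove \eqref{eq:poly}, which includes the opposite inequality.

Let $a_n$ be optimal at $x_n=x+\eps_nz_n$. We may assume that $a_n\to a\in\A^*_t(x)$. For large $n$, the vector $b_n=(a_n-a)/\eps_n$ is admissible for $z_n$ in \eqref{eq:W}. Put $\sigma_n=\sigma(x_n,a_n)$, $\bar x=\Phi(x,a)$ and
\[
h_n(Z)=\frac{U^{\eps_n}_{t+1}(F(x_n,a_n,\eps_n\sigma_nZ))-v_{t+1}(\bar x)}{\eps_n}-W_{t+1}\big(\bar x,F'(z_n,b_n,\sigma(x,a)Z)\big).
\]
Then $D^{\eps_n}_t(x,z_n)\le W_t(x,z_n)+\E h_n(Z)$ for large $n$. For fixed $Z$ and large $n$, the argument of $U^{\eps_n}_{t+1}$ equals $\bar x+\eps_nF'(z_n,b_n,\sigma_nZ)$. As $\sigma_n\to\sigma(x,a)$, the induction hypothesis gives $\limsup h_n(Z)\le0$. Moreover $h_n(Z)\le h_n(0)+C(1+|Z|)$, so Fatou's lemma gives $\limsup\E h_n(Z)\le0$.

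\emph{Semi-algebraic data.} Fix $\eta>0$ and a finitely valued $Z^\eta$ with $\E|Z-Z^\eta|\le\eta$. Define $U_t^{\eps,\eta}$ as $U^\eps_t$, with $Z^\eta$ in place of $Z$. By Lemma~\ref{lem:modulus} and backward induction,
\[
|U^{\eps,\eta}_t-U^\eps_t|\le C(\eta\eps+\eps^2),
\]
with $C$ independent of $\eta$. The expectations that define $U^{\eps,\eta}_t$ are finite sums. By the Tarski--Seidenberg theorem \cite{BPR}, the function $\eps\mapsto(U^{\eps,\eta}_0(x+\eps z)-v_0(x))/\eps$ is therefore semi-algebraic. It is bounded, and monotone for small $\eps>0$, so it has a limit at $0$. The upper and lower limits of $D_0^\eps(x,z)$ thus differ by at most $2C\eta$, and $\eta$ is arbitrary.
\end{proof}

One may hope for an expansion $v_0+W_0/\sqrt N+O(1/N)$ under (A1) and (A2) alone. This is false in two ways.

\begin{example}\label{ex:fail}
Let $S=2$ and $T=1$, let each particle jump to state $1$ with probability $\frac12$, and write $s=m_1-\frac12$.

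(a) Take the Lipschitz final reward $|s|\sin\log|s|$. Then $v_0=0$. By Lemma~\ref{lem:coupling}, with $G$ standard normal,
\[
\sqrt N\,V^{*N}=\tfrac12\operatorname{Im}\big[(\eps/2)^{\mathrm i}\,\E|G|^{1+\mathrm i}\big]+O(\eps).
\]
Since $\E|G|^{1+\mathrm i}=2^{(1+\mathrm i)/2}\Gamma(1+\frac{\mathrm i}2)/\sqrt\pi\ne0$, there is no limit.

(b) Take the final reward $as-a^{2k}$, with $a\in[-1,1]$ and $k\ge2$. Its maximum over $a$ is a positive multiple of $|s|^{2k/(2k-1)}$. Hence $W_0=0$, but $V^{*N}-v_0\asymp N^{-k/(2k-1)}$ from every initial state. The exponent is arbitrarily close to $\frac12$, although the data are polynomial.
\end{example}

\subsection{Generic rate for smooth models}

Such behavior is exceptional for smooth data. Call $x$ \emph{regular} if, for an optimal sequence $\ba^*$ at $x$, there is a constant $C_x$ such that, for all $N$ and all $X\in\X_N$, both $V=V^{*N}(X)$ and $V=V^N_{\ba^*}(X)$ satisfy
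\[
\big|V-v_0(x)-\nabla v_{\ba^*}(x)(X-x)\big|\le C_x\big(|X-x|^2+1/N\big).
\]

\begin{theorem}[Generic rate]\label{th:generic}
Let $T<\infty$. Assume (A3), with derivatives that are Lipschitz in the state and the action.
\begin{itemize}
\item[(i)] If the differential of $\Phi(\cdot,a)$ along $\X$ is always invertible, then almost every $x\in\X$ is regular.
\item[(ii)] Fix any $x\in\X$. For almost every $q=(q_0,\dots,q_T)$, the point $x$ is regular for the rewards $r(\cdot,a_t)+\langle q_t,a_t\rangle$.
\end{itemize}
\end{theorem}

At a regular point, with initial fluctuations of order $N^{-1/2}$, the fixed actions $\ba^*$ lose only $O(1/N)$. Example~\ref{ex:fail}(b) shows that invertibility cannot be dropped from (i).

\begin{proof}
Run any policy from $X$, let $\ba$ be its random action sequence, and put $\xi_0=X-x$. Compare the system with the deterministic trajectory that starts at $x$ and uses the same actions. Taylor's formula, applied step by step, shows that the total reward is
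\begin{equation}\label{eq:taylor}
R=v_\ba(x)+\sum_{t=0}^T\ell_t(\ba)\,\xi_t+O\Big(\sum_{t=0}^T|\xi_t|^2\Big).
\end{equation}
Here $\ell_0=\nabla v_\ba(x)$, and $\ell_t=\lambda_tB_t$ for $t\ge1$. The linear form $\lambda_t$ is the derivative of the reward collected from time $t$ on, with respect to the state at time $t$, and $B_t=(\mathrm{Id},\partial_mg)$. Both are evaluated along the deterministic trajectory. Taking $\ba=\ba^*$ gives the estimate for $V^N_{\ba^*}$, and hence the lower bound on $V^{*N}$.

For the upper bound we use Alexandrov's theorem \cite{EG}: a convex function has a second order expansion at almost every point.

(i) The gradients of the $v_\ba$ are uniformly Lipschitz, so $v_0+C|\cdot|^2$ is convex. At almost every interior point $x$, there are thus $p$ and $C_x$ with $v_0(x+h)\le v_0(x)+ph+C_x|h|^2$ for small $h$. After increasing $C_x$,
\begin{equation}\label{eq:alex}
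v_\ba(x)+\nabla v_\ba(x)h\le v_0(x)+ph+C_x|h|^2
\end{equation}
for all $\ba$ and all $h$ parallel to $\X$. For small $h$ this follows from $v_\ba\le v_0$, and for the other $h$ from the boundedness of the gradients. In particular $p=\nabla v_{\ba^*}(x)$.

By the chain rule, $\nabla v_\ba(x)=\rho_t+\lambda_tJ_t$. Here $\rho_t$ is the derivative in $x$ of the reward collected before time $t$, and $J_t$ is that of the state at time $t$. Put $H_t=J_t^{-1}B_t\xi_t$, so that
\[
\ell_t\xi_t=\nabla v_\ba(x)H_t-\rho_tH_t .
\]
The quantities $\rho_t,J_t^{-1},B_t$ are bounded and depend only on $a_0,\dots,a_{t-1}$, which are chosen before $\xi_t$ is drawn. Hence $\E H_t=0$, $\E\rho_tH_t=0$ and $\E|H_t|^2\le C/N$. Apply \eqref{eq:alex} with $h=\xi_0+\sum_{t\ge1}H_t$ in \eqref{eq:taylor}, and take expectations. This gives the upper bound.

(ii) Write $v^q_\ba=v_\ba(x)+\langle q,\ba\rangle$. The function $\phi(q)=\max_\ba v^q_\ba$ is convex and Lipschitz. For almost every $q$, there is therefore $C_q$ with $\phi(q+h)\le\phi(q)+\langle h,\ba^*\rangle+C_q|h|^2$ for all $h$. Since $v_\ba^q+\langle h,\ba\rangle\le\phi(q+h)$, the choice $h=(\ba-\ba^*)/(2C_q)$ gives
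\[
v^q_\ba\le\phi(q)-|\ba-\ba^*|^2/(4C_q).
\]
The $\ell_t$ are Lipschitz in $\ba$. Hence \eqref{eq:taylor}, for the modified rewards, gives $R\le\phi(q)+\sum_t\ell_t(\ba^*)\xi_t+C\sum_t|\xi_t|^2$. Taking expectations concludes the proof.
\end{proof}

\subsection{Infinite horizon discounted reward}

Let $\gamma=\log(1/\delta)/\log L$. Splitting the series $\omega(h)$ at the time when $L^th$ reaches $1$ gives the following orders.
\[
\begin{array}{c|ccc}
 & \delta L<1 & \delta L=1 & \delta L>1\\ \hline
\omega(N^{-1/2}) & N^{-1/2} & N^{-1/2}\log N & N^{-\gamma/2}\\
\omega(N^{-1}) & N^{-1} & N^{-1}\log N & N^{-\gamma}
\end{array}
\]

\begin{theorem}[Discounted case]\label{th:disc}
Let $T=\infty$ and let $L$ be an expansion rate.
\begin{itemize}
\item[(i)] On $\X_N$, $|V^{*N}-v_0|\le C\omega(N^{-1/2})$.
\item[(ii)] On $\X_N$, $|V^{*N}-U_0^\eps|\le C\omega(N^{-1})$, and Gaussian policies lose at most $C\omega(N^{-1})$.
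\item[(iii)] If $\delta L<1$ and (A3) holds, the conclusion of Theorem~\ref{th:clt} holds with $W_0=\lim_k\LL_0^k0$.
\item[(iv)] For all $0<\delta<1$ and $L>1$, the order of each of the two bounds on $V^{*N}$ is attained by an unconstrained model with analytic data and expansion rate $L$.
\end{itemize}
\end{theorem}

An upper bound with an exponent of the form $\gamma$, as in (i), is due to Motte and Pham \cite{MP}. By (iv), the central limit theorem can fail as soon as $\delta L\ge1$.

\begin{proof}
Equation \eqref{eq:telescope} gives (ii), and then Lemma~\ref{lem:modulus} gives (i).

(iii) Here $\omega(h)\le Ch$. So $w_\pm=\pm C(1+\|z\|)$ are upper and lower bounds in the sense of the proof of Theorem~\ref{th:clt}. By that proof, so are $\LL_0^kw_\pm$, and they enclose $\LL_0^k0$. By \eqref{eq:L}, $\E\|F'(z,0,\sigma Z)\|\le L\|z\|+C$. Hence
\[
\LL_0^kw_+-\LL_0^kw_-\le C\delta^kL^k(1+\|z\|)\longrightarrow0 .
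\]

(iv) Take $S=2$, $\B=[0,1]$ and $c_{t+1}=M_{t+1,1}$, and let every particle jump to state $1$ with probability $f(c_t)$. If $f$ is $L$-Lipschitz, then $L$ is an expansion rate for the supremum norm. Both examples use the following remark. Suppose that
\begin{equation}\label{eq:rec}
u_1\ge\beta h,\qquad u_{t+1}\ge Lu_t-CL^{2t}h^2\quad(t\ge1).
\end{equation}
Then $u_t\ge L^{t-1}h(\beta-C'L^th)$. Summing over the times with $C'L^th\le\beta/2$ gives $\sum_t\delta^tu_t^+\gtrsim\beta^2\omega(h/\beta)$ when $h/\beta$ is small, with a constant independent of $\beta$.

For the bound in (i), let $s_t=c_t-\frac12$, $s_0=0$ and $f(c)=\frac12+\frac14\sin(4L(c-\frac12))$. Take $r=a(c-\frac12)$ with $a\in[-1,1]$. Then $v_0=0$ and $V^{*N}=\sum_t\delta^t\E|s_t|$. From $\E s_{t+1}^2\le L^2\E s_t^2+1/N$ we get $\E s_t^2\le CL^{2t}/N$. Moreover $|f(\frac12+s)-\frac12-Ls|\le Cs^2$ and $\E|s_1|\gtrsim N^{-1/2}$. So $u_t=\E[\operatorname{sign}(s_1)s_t]$ satisfies \eqref{eq:rec} with $h=N^{-1/2}$ and a fixed $\beta$. Therefore $V^{*N}\gtrsim\omega(N^{-1/2})$.

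For the bound in (ii), let $f(c)=\frac12(1-e^{-2Lc})$, $r=c$ and $c_0=\lambda/N$, with $0<\lambda\le1$. Note that $Lc-L^2c^2\le f(c)\le\min(Lc,\frac12)$. In the system of size $N$, the reward from $c_1=j/N$ on is at most $\omega(j/N)\le j\,\omega(1/N)$, and $\E[Nc_1]\le L\lambda$. Hence $V^{*N}\le C\lambda\,\omega(1/N)$.

In the Gaussian system, $c_{t+1}$ is the projection on $[0,1]$ of $f+\eps\sqrt{f(1-f)}\,G$, where $f=f(c_t)$ and $G$ is standard normal. Thus $\E c_{t+1}^2\le\E[f^2+f/N]$, which gives
\[
(\E c_{t+1}^2)^{1/2}\le L(\E c_t^2)^{1/2}+1/(2N),\qquad\text{and so}\qquad \E c_t^2\le CL^{2t}/N^2 .
\]
Since $f\le\frac12$, the projection does not decrease the mean, so $\E c_{t+1}\ge L\E c_t-L^2\E c_t^2$. The event $G\ge1$ shows that $\E c_1\gtrsim\sqrt\lambda/N$. Hence $u_t=\E c_t$ satisfies \eqref{eq:rec} with $h=1/N$ and $\beta\asymp\sqrt\lambda$. For large $N$ we get $U^\eps_0\gtrsim\lambda^{1-\min(1,\gamma)/2}\omega(1/N)$, with a constant independent of $\lambda$. For a small fixed $\lambda$, this gives $U^\eps_0-V^{*N}\gtrsim\omega(1/N)$.
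\end{proof}

\section{Application to brokering and to restless bandits}\label{sec:appli}

\subsection{The brokering problem}

In \cite{GG09}, the particles are on/off sources and processors. A broker sends a fraction $a_i$ of the tasks to queue $i$, whose rescaled length evolves by
\[
g_i(c,m,a)=(c_i-s_im_i+a_im_0)^+ .
\]
Here $m_0$ and $m_i$ are the proportions of active sources and of available processors of queue $i$, and $s_i$ is the speed of these processors. The cost is $\sum_ic_i$.

This model is not differentiable, but it is unconstrained, Lipschitz and semi-algebraic. By Theorem~\ref{th:gauss}, a Gaussian broker is optimal up to $O(1/N)$. By Theorem~\ref{th:clt}, the rescaled gap converges, both for the optimal policy and for any fixed action sequence. For the optimal limit actions, such a limit was observed in the simulations of \cite{GG09}.

\subsection{Restless bandits}

The particles are now arms, and there is no environment. At each step, exactly $\alpha N$ arms are activated, where $\alpha N$ is an integer. The groups are the pairs (state, passive or active), and
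\[
\A(m)=\Big\{a\ge0:\ a_{s0}+a_{s1}=m_s\text{ for all }s,\ \ \textstyle\sum_sa_{s1}=\alpha\Big\}.
\]
Let $y$ be the projection of $a$ on the simplex, so that $y=a$ on $\A(m)$. The kernel $K$ is constant and $r$ is linear. Thus (A3-bis) and (A3-ter) hold. For (A2), round each $Na_{s1}$ up or down while keeping their sum.

We check that every $L>1$ is an expansion rate for the $\ell_1$ norm. Given $a\in\A(m)$ and $m'$, scale down $(a_{s0},a_{s1})$ in the states where $m'_s<m_s$. Put the removed mass in the states where $m'_s>m_s$, keeping its active proportion. This gives $a'\in\A(m')$ with $|a-a'|_1=|m-m'|_1$, which also proves (A1). Multiplication by $K$ does not increase $\ell_1$ distances.

Neither does $\pi$, on vectors with sum one. Indeed $\pi(u)_j=(u_j-\tau(u))^+$ for a scalar $\tau(u)$. If $\tau(u)\ge\tau(u')$, then $(\pi(u)_j-\pi(u')_j)^+\le(u_j-u_j')^+$. It remains to note that the $\ell_1$ norm of a vector with zero sum is twice the sum of its positive parts.

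We may therefore take $L<1/\delta$ in the discounted case. Consequently, \emph{for every restless bandit, over a finite horizon or with any discount factor, Gaussian policies lose $O(1/N)$ per arm}. This removes the uniqueness assumption and the logarithms from the bound of \cite{YWY}. In the discounted case, it improves on the bound $O(N^{-1/2})$ that is known without extra assumptions \cite{ZF22}. Over a finite horizon, \eqref{eq:W} gives the exact coefficient of $N^{-1/2}$ in the gap to the linear relaxation.

\section{Computational issues}

Theorem~\ref{th:gauss} would save nothing if the Gaussian system had to be solved on a grid of mesh $1/N$. We show that its value functions can be compressed, and that the accuracy $1/N$ is the limit of such compression.

In this section $T<\infty$, and a \emph{rational model} is one that satisfies (A3-ter) with rational coefficients. The model is fixed. The input consists of $N$ and of a rational state with $O(\log N)$ digits. Time is measured on a Turing machine.

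\subsection{Solving the Gaussian system}

\begin{theorem}[Subpolynomial computation]\label{th:algo}
For every rational model and every $\kappa>0$, there is an algorithm with running time $O(N^\kappa)$ that computes, for any $t$ and $x$, a number within $C/N$ of $U^\eps_t(x)$ and an algebraic point $a\in\A(x)$ with $Q^\eps_t(x,a)\ge U^\eps_t(x)-C/N$.
\end{theorem}

Up to the rounding in (A2), this implements a Gaussian policy. In an unconstrained model, Lemma~\ref{lem:modulus} shows that it is enough to observe the environment with $O(\log N)$ digits. A result in the same spirit is known for multistage linear programs of fixed dimension with random costs \cite{FGL}.

We use cylindrical decomposition \cite[Chapters 5 and 11]{BPR}. For a family of rational polynomials of degree at most $D$ in $n$ variables, with total size $s$, it runs in time $C(n,D)s^{e(n)}$. It partitions $\R^n$ into cells on which the polynomials have constant signs, and it gives an algebraic point in each cell. The cells are described by polynomials of degree at most $C(n,D)$, and their fibers along the last coordinate are intervals or points. Quantifiers can be eliminated from a formula in $n$ variables within the same bounds. What matters below is that the exponent $e(n)$ does not depend on $D$.

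Fix a small rational $\tau>0$. Constants and degree bounds may depend on $\tau$. A set or a function is \emph{cheap} if a description of it, or of its graph, by polynomials of bounded degree can be computed in time $O(N^{e\tau})$, with $e$ independent of $\tau$. By the facts above, a first order definition from cheap objects, in a number of variables independent of $\tau$, gives a cheap object. This covers compositions, products and suprema. The difficulty is integration, and three lemmas deal with it.

For a polynomial $P$, let $\|P\|$ be the largest modulus of its coefficients. We write $R(P)$ for a polynomial $R$ evaluated at these coefficients.

\begin{lem}\label{lem:roots}
Fix $D,B,k$ and $\tau$. In time $O(N^\tau)$ one can list complex polynomials $R$ of bounded degree with the following property. If $P$ is a polynomial in one variable of degree at most $D$, with $N^{-k}\le\|P\|\le N^k$, then every root $z$ of $P$ with $|z|\le B$ is within $N^{-k}$ of some $R(P)$.
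\end{lem}

\begin{proof}
We may assume $N$ large. We use induction on $D$; for $D=0$ there is no root. Since $P(z)=0$ and $|z|\le B$, we have $\|P'\|\asymp\|P\|$. Let $\rho$ be the minimum of $1$ and of the distance from $z$ to the roots of $P'$.

Take the list for $P'$ with parameters $D-1$, $B+1$, $k+1$ and $\tau/2$, and add the constant $0$ to it. If $\rho\le N^{-k}/2$, one of its members is within $N^{-k}$ of $z$. Otherwise one of them takes a value $\zeta$ with $|\zeta-z|\le(B+2)\rho$; the constant $0$ does so if $\rho=1$.

Factoring $P'$ gives
\begin{equation}\label{eq:distortion}
|P'(s)/P'(z)-1|\le(1+|s-z|/\rho)^D-1 .
\end{equation}
In particular $|P'|\le2^D|P'(z)|$ on the disc $|s-z|\le\rho$, so $|P'(z)|\gtrsim\rho^D\|P'\|$. Thus $\rho$ and $|P'(z)|$ both lie between fixed powers of $N$.

Let $\theta\asymp N^{-\tau/10}$ be a power of two. Take grids of relative mesh $\theta$ at $O(\log N)$ dyadic scales. They have $O(\theta^{-2}\log N)$ points, and they contain numbers $u$ and $b$ with
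\[
|\zeta+u-z|\le\theta\rho,\qquad|P'(z)/b-1|\le\theta .
\]
The map $s\mapsto s-P(s)/b$ fixes $z$. By \eqref{eq:distortion}, its derivative is $O(\theta)$ on the disc $|s-z|\le\theta\rho$. Iterating it $\lceil20k/\tau\rceil$ times from $\zeta+u$ gives a point within $N^{-k}$ of $z$. This point is a polynomial of bounded degree in the coefficients of $P$.

Add these polynomials to the list, for all choices of $\zeta,u,b$. There are $O(N^{9\tau/10}\log^2N)$ of them, and their coefficients have $O(\log N)$ digits.
\end{proof}

A \emph{$k$-minorant} of $f:[0,1]^n\to[0,1]$ is a function $J$ with $0\le J\le f$ and $\int(f-J)\le N^{-k}$, which is given by a cheap partition and by a polynomial of bounded degree on each cell. Here $k$ may depend on $\tau$.

\begin{lem}\label{lem:minorant}
Every cheap function $f:[0,1]^n\to[0,1]$ has a $k$-minorant, for every $k$.
\end{lem}

\begin{proof}
The graph of $f$ has empty interior. So each of its points is a zero of one of the nonzero polynomials $P(w,s)$ in its description. Normalize them by $\|P\|=1$, and let $D$ bound their degrees.

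By the Remez inequality of Brudnyi and Ganzburg \cite{BG}, a polynomial $p$ of degree at most $D$ satisfies $\sup_{[0,1]^n}|p|\le(4n/\mathrm{vol}(E))^D\sup_E|p|$ for measurable $E\subset[0,1]^n$. Hence the set of $w$ where $\|P(w,\cdot)\|<N^{-k'}$ has volume $O(N^{-k'/D})$. For $k'$ large, the union of these sets has volume at most $N^{-k}/2$.

Apply Lemma~\ref{lem:roots} with $B=1$ and exponent $k'$. Outside that union, one of the polynomials $q(w)=\operatorname{Re}R(P(w,\cdot))-N^{-k'}$ satisfies $f(w)-2N^{-k'}\le q(w)\le f(w)$. Add $q=0$ to this family, and set
\[
J(w)=\max\{q(w):q(w)\le f(w)\}.
\]
The sets $\{q\le f\}$ are cheap. On each cell of a decomposition adapted to them and to the differences of the polynomials $q$, the function $J$ is a single polynomial.
\end{proof}

\begin{lem}\label{lem:integral}
If $f:[0,1]^{n+1}\to[0,1]$ is cheap, then $w\mapsto\int_0^1f(w,z)\,dz$ has a $k$-minorant, for every $k$.
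\end{lem}

\begin{proof}
By Lemma~\ref{lem:minorant}, we may replace $f$ by a $(k+1)$-minorant. Take a cylindrical decomposition adapted to its pieces. On a cell $\Gamma$ we have $f=\partial_zP_\Gamma\ge0$ for a polynomial $P_\Gamma$. The contribution of $\Gamma$ to the integral is
\[
f_\Gamma(w)=\sup\{P_\Gamma(w,z')-P_\Gamma(w,z):\ (w,z),(w,z')\in\Gamma\},
\]
or $0$ if the fiber is empty. This is a cheap function with values in $[0,1]$. Take a $k'$-minorant of each $f_\Gamma$, with $k'$ so large that the errors sum to at most $N^{-k-1}$. Add these minorants on a common decomposition. There are many terms, but adding polynomials does not increase their degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algo}]
We build by backward induction a cheap function $\widetilde U_t$ within $C/N$ of $U^\eps_t$. Let $w=(m,c,a)$ range over the box $[0,1]^S\times\B\times\A$, of dimension $n$, and put $x=(\pi(m),c)$. By Lemma~\ref{lem:modulus}, the function
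\[
H(w)=\E\,U^\eps_{t+1}\big(F(x,a,\eps\sigma(x,a)Z)\big)
\]
satisfies $|H(w)-H(w')|\le C(|w-w'|+1/N)$.

In this integral, replace $U^\eps_{t+1}$ by $\widetilde U_{t+1}$, and add a constant to both to make them nonnegative. Restrict each $Z_{ij}$ to an interval $[-\lceil\log N\rceil,\lceil\log N\rceil]$, cut into pieces of length of order $N^{-\tau}$. On each piece, replace the Gaussian density by the positive part of a rational polynomial within $N^{-2}$ of it. A Taylor polynomial of degree $\lceil3/\tau\rceil$ with rounded coefficients will do. We obtain the integral $\widetilde H$ of a bounded, nonnegative, cheap function, and $|\widetilde H-H|\le C/N$.

Rescale to the unit cube and apply Lemma~\ref{lem:integral} once for each coordinate of $Z$. This gives a cheap $J\le\widetilde H$ with $\int(\widetilde H-J)\le N^{-n-1}$. Set
\[
\widehat H(w)=\sup\{J(w'):|w'-w|\le1/N\}.
\]
Then $\widehat H\le H+C/N$. The set of such $w'$ has volume $\gtrsim N^{-n}$, so it contains a point where $J\ge\widetilde H-C/N$. Hence $\widehat H\ge H-C/N$.

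Remove the added constant. Then $\widetilde Q_t=r+\widehat H$ is cheap and within $C/N$ of $Q_t^\eps$, and we take $\widetilde U_t(x)=\sup_{a\in\A(x)}\widetilde Q_t(x,a)$. The required action is any algebraic point of the nonempty cheap set
\[
\{a\in\A(x):\widetilde Q_t(x,a)\ge\widetilde U_t(x)-1/N\}.
\]
The number of successive decompositions and their numbers of variables do not depend on $\tau$. The total time is therefore $O(N^{e\tau})$ with $e$ independent of $\tau$, and we choose $\tau\le\kappa/e$.
\end{proof}

\subsection{Beyond the accuracy $1/N$}

Below the scale $1/N$, the reward depends on the integer structure of the system. This is enough to encode hard problems.

\begin{theorem}[Conditional optimality]\label{th:hard}
Let $\alpha>0$. Suppose that, for every unconstrained rational model and every $\kappa>0$, one can compute $V^{*N}(x)$ within $O(N^{-1-\alpha})$ in time $O(N^\kappa)$. Then every language of the linear time hierarchy, and in particular of nondeterministic linear time, can be decided on inputs of length $b$ in time $O(2^{\kappa b})$, for every $\kappa>0$.
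\end{theorem}

\begin{proof}
The linear time hierarchy consists exactly of the sets of integers, written in binary, that are defined by bounded formulas of arithmetic (\cite{Wra}; see \cite[Section III.4]{CN}). Writing the variables in base $n$ removes polynomial bounds. So for $n\ge2$, membership in such a set $\Lambda$ has the form
\[
n\in\Lambda\iff\mathsf Q_1u_1\le n\ \cdots\ \mathsf Q_ku_k\le n\quad\psi(n,u),
\]
where the $\mathsf Q_i$ are quantifiers over nonnegative integers and $\psi$ is quantifier-free. On integers, we may write the negation of $\psi$ as a positive Boolean combination of inequalities $P(n,u)>0$ with integer coefficients.

Let $N\ge n^4$, $S=2$, $T=k$ and $\A=[0,1]$. The environment stores the three constants $h=1/N$, $hn$ and $hn^2$, and it records all the $M_{i,1}$ and $a_{i-1}$. At each step, every particle jumps to state $1$ with probability $hn^2$. Define integers $u_i$ by $NM_{i,1}=n^2+u_i$. By Stirling's formula, each value in $\{0,\dots,n\}$ has probability $\gtrsim1/n$.

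The numbers $n$ and $u_i$ are rational functions of the final environment. Let $\mathcal O$ be the semi-algebraic set of environments where
\begin{itemize}
\item $h>0$ and $-1<u_i<n+1$ for all $i$;
\item $|u_i-na_{i-1}|<1$ for every existential index $i$;
\item the negation of $\psi$, written as above, holds.
\end{itemize}
The final reward is minus the distance to the complement of $\mathcal O$, and the other rewards are zero. This is a fixed rational model with Lipschitz data.

Suppose that $n\in\Lambda$. At each existential index, the controller lets $na_{i-1}$ be a witness for the values drawn so far. Either some draw is out of range or differs from the announced witness, or $\psi$ holds at the end. In all cases the system ends outside $\mathcal O$, so $V^{*N}=0$.

Suppose that $n\notin\Lambda$, and fix a policy. Consider the path on which each existential $u_i$ is an integer nearest to $na_{i-1}$, and each universal $u_i$ is a counterexample for the values drawn so far. This path has probability $\gtrsim n^{-k}$. At its end, the required inequalities on $n$, $u$ and $a$ hold with margin at least $\frac12$. They remain true if the environment moves by $hn^{-e'}$, for a large enough fixed $e'$. Hence $V^{*N}\le-n^{-e}/N$ for a fixed $e$ and all large $n$.

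Take $N=n^\ell$ with $\ell\ge4$ and $\ell\alpha>e$. The accuracy $O(N^{-1-\alpha})$ separates the two cases for large $n$. So $\Lambda$ is decided in time $O(n^{\ell\kappa})$, and $\kappa$ is arbitrary.
\end{proof}

The same conclusion holds if one can compute a policy with loss $O(N^{-1-\alpha})$ at this cost. It suffices to add an initial choice between the model above and the sure reward $-n^{-e}/(2N)$, stored in the environment.

\section{Conclusion and future work}

Over a finite horizon, a Gaussian correction of the mean field limit has accuracy $1/N$ for all Lipschitz models, and it can be computed in subpolynomial time for semi-algebraic ones. The uncorrected limit obeys a central limit theorem, and is generically as accurate when the data are smooth. With a discount, the product $\delta L$ determines the worst-case rates.

These results have limits. The optimality of the exponent is unconditional for methods based on two moments, but for arbitrary algorithms it rests on a complexity assumption. The constants of Theorem~\ref{th:algo} grow very fast with the dimensions and with $1/\kappa$, so it is not a practical algorithm. We do not know whether a time polynomial in $\log N$ is possible, or whether the theorem extends to discounted rewards. The average reward criterion is not treated here.

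\end{document}
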